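\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\nn}{NNef}
\DeclareMathOperator{\sbs}{SBs}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
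\numberwithin{equation}{section}

\title{Boundedness modulo the non-nef locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14J45, 14E05}

\begin{document}

\begin{abstract}
Fano manifolds are rationally connected and form a bounded family in each
dimension. Broustet and Pacienza showed what remains of the first property
for a pair $(X,\D)$ such that $-(K_X+\D)$ is only big. We treat the second
property. Outside a birationally bounded class, $X$ is birational to a Mori
fiber space whose base has positive dimension and is dominated by a divisor
centered in the non-nef locus or in the non-$\e$-lc locus. We also prove a gap
theorem: the supremum of the anticanonical volumes of the birational models of
an $n$-fold is either bounded in terms of $n$, or infinite. It is infinite
exactly when one of the models is a Mori fiber space of index greater than one
over a base of positive dimension. If no model is a Mori fiber space over such
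a base and $n\ge 2$, it is at most $n^{2n}$.
\end{abstract}

\maketitle

\section{Introduction}

The work of Campana \cite{Ca1} and of Koll\'ar, Miyaoka and Mori \cite{KMM}
gave two fundamental facts about Fano manifolds: they are rationally connected,
and in each dimension they form a bounded family. Both have been extended to
pairs $(X,\D)$ with $-(K_X+\D)$ nef and big. Rational connectedness holds for
klt pairs, by Zhang \cite{Zh} and Hacon--McKernan \cite{HM}. Boundedness holds
for $\e$-lc pairs, by Birkar's solution of the Borisov--Alexeev--Borisov
conjecture \cite{B2}.

Broustet and Pacienza \cite{BP} removed both the nefness and the klt hypothesis
from the first statement. They proved that if $-(K_X+\D)$ is big, then $X$ is
rationally connected modulo the union of the non-nef locus of $-(K_X+\D)$ and
the non-klt locus. (For later progress on rational curves, see
\cite{Fu,Xu,CT}.) In this paper we remove the corresponding hypotheses from the
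second statement. Boundedness itself then fails, even up to birational
equivalence.

\begin{ex}\label{ex:ruled}
Let $Y$ be any smooth projective variety of positive dimension, and $A$ an
ample divisor with $A-K_Y$ ample. Let $\pi:X=\PP(\cO_Y\oplus\cO_Y(A))\to Y$ and
let $S$ be the negative section (cf.\ \cite{Zh,BP}). Then
$-K_X\sim 2S+\pi^*(A-K_Y)$ is big, and its volume tends to infinity when $A$ is
replaced by its multiples. The non-nef locus of $-K_X$ is contained in $S$.
\end{ex}

Birational boundedness also fails if one keeps ampleness and allows arbitrary
klt singularities, by examples of Lin \cite{Lin} and Okada \cite{Ok}. We show
that every failure has the shape of Example \ref{ex:ruled}: there is a
fibration whose base is dominated by a divisor lying over the locus where one
of the two hypotheses breaks down.

We write $\nn(L)$ for the non-nef locus of a divisor $L$, and $N_\e(X,\D)$ for
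the closed set where $(X,\D)$ is not $\e$-lc. Our Mori fiber spaces are
$\Q$-factorial and klt. We call one \emph{strict} if its base is not a point.

\begin{thm}\label{thm:main}
Fix an integer $n\ge1$ and a rational number $0<\e<1$. There is a birationally
bounded class $\cB$ of rationally connected $n$-folds with the following
property. Let $(X,\D)$ be a pair of dimension $n$ with $-(K_X+\D)$ big and
$X\notin\cB$. Then $X$ is birational to a strict Mori fiber space $X'\to Y$
containing a prime divisor $S$ such that
\begin{enumerate}
\item[(i)] $S$ dominates $Y$;
\item[(ii)] the center of $S$ on $X$ lies in $\nn(-(K_X+\D))\cup N_\e(X,\D)$;
\item[(iii)] $-(K_{X'}+(1-\e)S)$ is $\Q$-linearly equivalent to an effective
divisor.
\end{enumerate}
\end{thm}

When the set in (ii) is empty, this is the birational form of Birkar's theorem.
It also contains the theorem of \cite{BP} recalled above. Indeed, suppose that
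$X$ is not rationally connected and take $\e$ so small that
$N_\e(X,\D)=\Nklt(X,\D)$. Then $S$ dominates the rational quotient of $X$, so a
general point of $X$ is joined to the center of $S$ by a rational curve.

If we do not keep track of the center of $S$, we can dispense with $\e$. The
next statement applies in particular to all klt Fano varieties.

\begin{thm}\label{thm:one}
Outside a birationally bounded class, every normal projective $n$-fold with big
anticanonical divisor is birational to a strict Mori fiber space $X'\to Y$ such
that some member of $|-K_{X'}|_\Q$ has a component of coefficient at least one
dominating $Y$.
\end{thm}

For the volume we obtain a necessary and sufficient condition. Set
$$
\Vol(X):=\sup\{\vol(-K_{X'})\ :\ X'\text{ normal projective, birational to }X\}.
$$
We say that a Mori fiber space $X\to Y$ has \emph{index greater than one} if
$-(K_X+S)$ is relatively ample for some prime divisor $S$ dominating $Y$. This
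condition depends only on the generic fiber, as a variety over $\C(Y)$. For a
conic bundle it means that there is a rational section.

\begin{thm}\label{thm:gap}
For every $n$ there is a constant $v(n)$ such that the following are equivalent
for a projective variety $X$ of dimension $n$.
\begin{enumerate}
\item[(i)] $\Vol(X)>v(n)$.
\item[(ii)] $X$ is birational to a strict Mori fiber space of index greater
than one.
\item[(iii)] $X$ has $\Q$-factorial terminal models of arbitrarily large
anticanonical volume. In particular $\Vol(X)=\infty$.
\end{enumerate}
\end{thm}

The proof also describes the birational classes which contain a variety with
big anticanonical divisor.

\begin{cor}\label{cor:class}
A projective variety $X$ of positive dimension satisfies $\Vol(X)>0$ if and
only if it is birational to a klt Fano variety or to a strict Mori fiber space
of index greater than one. If $X$ is not rationally connected, then $\Vol(X)$
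is either $0$ or $\infty$.
\end{cor}

In the absence of fibrations we have an explicit bound. It has the same order
as the classical bound for Fano manifolds of Picard number one \cite{Na},
whereas the volumes of terminal Fano $n$-folds can be doubly exponential in $n$
\cite{Ka}.

\begin{thm}\label{thm:solid}
Let $X$ be a normal projective variety of dimension $n\ge2$. If
$\vol(-K_X)>n^{2n}$, then $X$ is birational to a strict Mori fiber space.
\end{thm}

We derive Theorem \ref{thm:main} from a result on Calabi--Yau pairs with
arbitrary singularities, where no bigness is required.

\begin{thm}\label{thm:gen}
Fix $n\ge1$ and a rational number $0<\e<1$. There is a birationally bounded
class $\cB$ of rationally connected $n$-folds with the following property. Let
$(X,\D)$ be a pair of dimension $n$ with $K_X+\D\sim_\Q0$. Assume that $X$ is
rationally connected or that $(X,\D)$ is not $\e$-lc. Then either
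\begin{enumerate}
\item[(i)] $X\in\cB$; or
\item[(ii)] $(X,\D)$ is crepant birational to a pair $(X',\D')$, where
$\D'\ge0$, $X'\to Y$ is a strict Mori fiber space, and some component of $\D'$
of coefficient greater than $1-\e$ dominates $Y$.
\end{enumerate}
\end{thm}

The closest earlier results are the following. Birkar \cite{B3} proved that
rationally connected $\e$-lc Calabi--Yau pairs have birationally bounded
underlying varieties, and we use this for the $\e$-lc case of Theorem
\ref{thm:gen}. The boundedness theorems for Fano fibrations of Jiang \cite{Ji}
and Birkar \cite{B4} also assume the pair to be $\e$-lc everywhere. Without
hypotheses on the singularities, Koll\'ar \cite{Ko} showed that many conic
bundles are not birational to any pair with numerically trivial log canonical
divisor, and related the existence of such a pair to that of a special double
section. Theorem \ref{thm:gen} gives a constraint of this kind for all
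rationally connected varieties.

We do not bound the dimension of $Y$ in Theorem \ref{thm:main} in terms of the
dimension of the non-nef locus. We also give no value for $v(n)$, and we do not
claim that the models in Theorem \ref{thm:gap}(iii) can be chosen smooth.

The proofs run as follows. A minimal model program, of the kind used by
Koll\'ar and Xu \cite{KX}, produces either the required fibration or a klt Fano
model. In the second case a tower of Mori fiber spaces, as in \cite{BDCS,B3},
gives a fibration over a bounded Fano variety. Weak positivity, which is also
the main tool of \cite{BP}, bounds the multiplicities of anticanonical divisors
along a general fiber, and therefore the volume. The central step is
Proposition \ref{prop:key}, which obtains birational boundedness from an
$\e$-lc hypothesis on the generic fiber alone. In the other direction, models
of large volume are built by elementary transformations. Theorem
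\ref{thm:solid} comes from showing that a sufficiently singular mobile system
gives a birational link which increases the volume.

\section{Preliminaries}

\subsection{Notation and conventions}
Varieties are normal and projective over $\C$, apart from generic fibers.
Divisors have rational coefficients. A \emph{contraction} is a surjective
morphism with connected fibers. A \emph{birational contraction} is a birational
map whose inverse contracts no divisor. We write $|L|_\Q$ for the set of
effective divisors $\Q$-linearly equivalent to $L$. For a Weil divisor $L$ on an
$n$-fold we put $\vol(L)=\limsup n!\,h^0(mL)/m^n$, and $L$ is \emph{big} if
$\vol(L)>0$. Push-forward by a birational contraction does not decrease the
volume.

A \emph{Mori fiber space} is a contraction $X\to Y$ with $X$ $\Q$-factorial and
klt, $\dim Y<\dim X$, $\rho(X/Y)=1$ and $-K_X$ relatively ample. A class of
$n$-folds is \emph{birationally bounded} if its members are birational to
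subvarieties of projective spaces of bounded degree. The negativity lemma and
the cone theorem are used as in \cite{KM}.

\subsection{Pairs}
A \emph{pair} $(X,\D)$ consists of a variety and a divisor $\D\ge0$ with
$K_X+\D$ $\Q$-Cartier. The coefficients of $\D$ may exceed one. For a
birational morphism $\mu:W\to X$ define $\D_W$ by $K_W+\D_W=\mu^*(K_X+\D)$. The
coefficient of a prime divisor $P\subset W$ in $\D_W$ is denoted by
$b(P)=b(P;X,\D)$. The pair is $\e$-lc, klt or lc if $b(P)\le1-\e$, $b(P)<1$ or
$b(P)\le1$ respectively, for all $P$ over $X$. It has one of these properties
\emph{over the generic point} of a base $Y$ if the inequality holds for the $P$
which dominate $Y$.

Let $W$ be a log resolution and $0\le c\le1$. A reduced snc divisor $\Sigma$ is
lc, so $(W,c\Sigma)$ is $(1-c)$-lc. Hence:
\begin{equation}\label{eq:snc}
\begin{gathered}
\text{if $b(P)>c$, then the center of $P$ on $W$ lies in}\\
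\text{a component of $\D_W$ of coefficient greater than $c$.}
\end{gathered}
\end{equation}

Suppose that $f:X\to Y$ is a contraction and $K_X+\D\sim_\Q f^*G$. On every
birational model $f':X'\to Y$, the divisor $\D_{X'}=\sum_{P\subset X'}b(P)P$
satisfies $K_{X'}+\D_{X'}\sim_\Q f'^*G$ and defines the same function $b$. We
call $X'$ an \emph{effective model} if $\D_{X'}\ge0$. A birational contraction
over $Y$ of an effective model is an effective model.

\subsection{Varieties of Fano type}
A variety $X$ is \emph{of Fano type} over $Y$ if there is a klt pair $(X,B)$
with $-(K_X+B)$ nef and big over $Y$. We omit $Y$ when it is a point. If
$(X,\D)$ is klt, $K_X+\D\sim_\Q0$ and $\D$ is big, then $X$ is of Fano type. We
use the following facts freely.
\begin{itemize}
\item Varieties of Fano type are rationally connected \cite{Zh,HM}.
\item Their images under contractions and birational contractions are of Fano
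type \cite[Lemma 2.8]{PS}.
\item If $X$ is $\Q$-factorial and of Fano type over $Y$, then every divisor
has a terminating minimal model program (MMP) over $Y$, and relatively nef
divisors are relatively semiample \cite{BCHM}.
\item Given a klt pair and finitely many exceptional divisors with $b\ge0$,
there is a birational morphism from a $\Q$-factorial variety which extracts
exactly these divisors \cite[Corollary 1.4.3]{BCHM}.
\end{itemize}

\begin{lem}\label{lem:term}
Every variety $X$ admits a birational morphism $X^t\to X$, with $X^t$
$\Q$-factorial and terminal, such that $\D_{X^t}\ge0$ for every pair $(X,\D)$.
One has $\vol(-K_{X^t})=\vol(-K_X)$, and $X^t$ is of Fano type if $X$ is.
\end{lem}

\begin{proof}
Let $X^t$ be a minimal model over $X$ of a resolution \cite{BCHM}. Over $X$,
the divisor $-\D_{X^t}$ is numerically equivalent to $K_{X^t}$, hence nef. The
negativity lemma gives $\D_{X^t}\ge0$. Applying this to $\D=D/m$ with
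$D\in|-mK_X|$ gives $h^0(-mK_{X^t})=h^0(-mK_X)$. Applying it to a boundary $B$
as in the definition of Fano type gives the last assertion.
\end{proof}

\subsection{Non-nef locus}
As in \cite{BP}, for a $\Q$-Cartier divisor $L$ we put
$\nn(L)=\bigcup_{m\ge1}\sbs(mL+A)$. Here $\sbs$ is the stable base locus and
$A$ is any ample divisor.

\subsection{Boundedness}
We collect the theorems of Birkar that we need.

\begin{thm}[Birkar]\label{thm:birkar}
Fix $n$ and $\e>0$, and consider varieties of dimension at most $n$. The
constants below depend only on $n$ and $\e$, and $N$ depends only on $n$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.1]{B2} There is an integer $\ell>0$ such that for
every $\e$-lc Fano variety $F$, the divisor $-\ell K_F$ is Cartier and very
ample and $\vol(-K_F)\le\ell$.
\item[(b)] \cite[Theorems 1.1 and 1.8]{B2} There is $t>0$ such that if $(F,B)$
is $\e$-lc, $-K_F$ is ample and $K_F+B\sim_\Q0$, then $(F,B+2tD)$ is lc for
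every $D\in|-K_F|_\Q$.
\item[(c)] \cite[Theorem 1.2]{B3} There is $\delta>0$ such that the base of
every Mori fiber space with $\e$-lc total space is $\delta$-lc.
\item[(d)] \cite[Theorem 1.6]{B3} The rationally connected varieties $X$ which
admit an $\e$-lc pair $(X,B)$ with $-(K_X+B)$ nef are birationally bounded.
\item[(e)] \cite[Theorem 1.7]{B1} There is an integer $N>0$ as follows. Let $X$
be of Fano type and $(X,B)$ lc, with $-(K_X+B)$ nef and with the coefficients
of $B$ in $\{1-1/m:m\ge1\}$. Then there is $B^+\ge B$ with $(X,B^+)$ lc and
$N(K_X+B^+)\sim0$.
\end{enumerate}
\end{thm}

Statements (a) and (b) apply equally to geometric generic fibers, since the
algebraic closure of a function field over $\C$ is isomorphic to $\C$.

\subsection{Positivity of direct images}
Let $g:V\to C$ be a contraction of smooth varieties and let $B\ge0$ be a divisor
such that $(V,B)$ is lc over the generic point of $C$. Campana
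\cite[Theorem 4.13]{Ca2} proved that $g_*\cO_V(m(K_{V/C}+B))$ is weakly
positive for sufficiently divisible $m>0$. We only need the following case.

\begin{cor}\label{cor:campana}
Let $g:V\to C$ be a contraction onto a smooth curve, and $(V,B)$ a pair which
is lc over the generic point of $C$. If $K_V+B\sim_\Q g^*(K_C+R)$, then
$\deg R\ge0$.
\end{cor}

\begin{proof}
Let $W$ be a log resolution and $B'$ the positive part of $B_W$. The negative
part of $B_W$ is exceptional over $V$. So for sufficiently divisible $m$ the
direct image of $\cO_W(m(K_{W/C}+B'))$ is $\cO_C(mR)$. A weakly positive line
bundle on a curve has nonnegative degree.
\end{proof}

\section{Proof of the results}

\subsection{The proof of the main result}

The first lemma turns a horizontal singularity into a horizontal divisor. It is
a version of a standard argument (cf.\ \cite{KX,B1}) for pairs which need not
be lc.

\begin{lem}\label{lem:mmp}
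Let $f:X\to Y$ be a contraction, where $Y$ may be a point. Let $(X,\D)$ be a
pair with $K_X+\D\sim_\Q f^*G$, let $W$ be a log resolution, and let $0<c<1$ be
rational. Suppose that $b(P)>c$ for some divisor $P$ over $X$ dominating $Y$.
Then there are a birational contraction $W\dra X'$ over $Y$ onto an effective
model, a Mori fiber space $X'\to Y'$ over $Y$, and a prime divisor
$S\subset X'$ dominating $Y'$ with $b(S)>c$.
\end{lem}

\begin{proof}
By \eqref{eq:snc} we may assume that $P$ is a divisor on $W$. Let $\G$ be
obtained from $\D_W$ by replacing the negative coefficients by $0$ and the
coefficients greater than $c$ by $c$. Then $(W,\G)$ is klt and
$$
\D_W=\G+N-E,
$$
where $N\ge0$ is supported on the components with $b>c$, and $E\ge0$ on those
with $b<0$. The divisor $E$ is exceptional over $X$. Over $Y$, the divisor
$K_W+\G$ is $\Q$-linearly equivalent to $E-N$.

Let $W_1$ be a minimal model of $(W,\G)$ over $X$ \cite{BCHM}, and denote
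push-forwards to $W_1$ by a subscript. Then $E_1-N_1$ is nef over $X$, and the
push-forward of $N_1-E_1$ to $X$ is effective. The negativity lemma gives
$N_1-E_1\ge0$. Hence $E_1=0$, and $W_1$ is an effective model. Moreover
$$
b(P;W_1,\G_1)\le c<b(P;W_1,\G_1+N_1),
$$
so the center of $P$ on $W_1$ lies in $\Supp N_1$. Thus $N_1$ dominates $Y$,
and $K_{W_1}+\G_1$ is not pseudo-effective over $Y$.

By \cite[Corollary 1.3.3]{BCHM}, an MMP over $Y$ for this klt pair ends with a
contraction of fiber type $X'\to Y'$ of relative Picard number one. The
push-forward $N'$ of $N$ is ample over $Y'$, and so is $-K_{X'}$, which is
numerically equivalent to $\G'+N'$ over $Y'$. Take for $S$ a component of $N'$
which dominates $Y'$.
\end{proof}

\begin{lem}\label{lem:base}
For every $n\ge1$ there is $\delta>0$ with the following property. Let $X$ be
an $n$-fold of Fano type. Then there are a birational contraction $X^t\dra X'$,
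with $X'$ $\Q$-factorial and of Fano type, and a contraction $X'\to Y$ onto a
$\delta$-lc Fano variety of positive dimension.
\end{lem}

\begin{proof}
We prove by induction on $n$ that this holds with $X^t$ replaced by any
$\Q$-factorial $\e$-lc variety $X_0$ of Fano type, and with
$\delta=\delta(n,\e)$. After a $K_{X_0}$-MMP we may assume that there is a Mori
fiber space $h:X_0\to X_1$. If $X_1$ is a point we take $X'=Y=X_0$.

Otherwise $X_1$ is $\Q$-factorial and of Fano type, and by Theorem
\ref{thm:birkar}(c) it is $\e_1$-lc with $\e_1=\e_1(n,\e)$. The induction
hypothesis gives $X_1\dra X_1'\to Y$. Let $A$ be an ample Cartier divisor on
$Y$. Pull it back to a common resolution of $X_1$ and $X_1'$, and push the
result forward to a divisor $A_1$ on $X_1$. Since $X_1\dra X_1'$ is a
birational contraction, for sufficiently divisible $m$ we have
$$
H^0(X_0,mh^*A_1)=H^0(X_1,mA_1)=H^0(Y,mA).
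$$
An $h^*A_1$-MMP therefore ends with a model $X'$ on which this divisor is
semiample and defines a contraction onto $Y$.
\end{proof}

By Theorem \ref{thm:birkar}(a), the variety $Y$ of Lemma \ref{lem:base} carries
a very ample divisor $H$ such that
\begin{equation}\label{eq:r}
H^d\le r,\qquad -K_Y\cdot H^{d-1}\le r,\qquad d=\dim Y,
\end{equation}
where $r$ depends only on $n$.

Next we bound volumes by means of multiplicities along a fiber. Estimates of
this kind, based on the connectedness theorem, appear in \cite{Ji}.

\begin{lem}\label{lem:mult}
Let $f:X\to Y$ be a contraction with $0<d=\dim Y<n=\dim X$. Let $H$ be very
ample on $Y$, and let $F$ be the fiber over a general point $y$.
\begin{enumerate}
\item[(a)] For every pair $(X,B)$ which is lc over the generic point of $Y$ and
satisfies $K_X+B\sim_\Q f^*G$, we have $\mult_FB\le(G-K_Y)\cdot H^{d-1}$.
\item[(b)] If $L$ is $\Q$-Cartier, $\mu\ge0$, and $\mult_FD\le\mu$ for all
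$D\in|L|_\Q$, then $\vol(L)\le\binom nd\mu^d\vol(L|_F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We only require that, near $y$, the variety $Y$ is smooth and $f$ is flat with
normal fibers. This does not depend on $B$ or $L$. It implies that $X$ is
smooth at the generic point of $F$, where multiplicities are computed.

(a) Let $C$ be the intersection of $d-1$ general members of $|H|$ through $y$.
It is a smooth connected curve in the smooth locus of $Y$. The scheme
$V=f^{-1}(C)$ is connected. It is normal away from $F$ by Bertini's theorem,
and normal along $F$ by the choice of $y$. Moreover $X$ is smooth at the
codimension one points of $V$. By adjunction and Bertini's theorem,
$(V,B|_V)$ is a pair, lc over the generic point of $C$, and
$$
K_V+B|_V\sim_\Q f^*\big(K_C+(G-K_Y)|_C\big).
$$
On $V$ we have $F=f^*y$ and $B|_V\ge(\mult_FB)F$. Now apply Corollary
\ref{cor:campana} to $B|_V-(\mult_FB)F$.

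(b) Let $I$ be the ideal of $F$. By flatness $I^j/I^{j+1}$ is a free
$\cO_F$-module of rank $\binom{j+d-1}{d-1}$. If $mL$ is Cartier, then
$I^j\otimes\cO_X(mL)$ has no nonzero section for $j>\mu m$. Hence
$$
h^0(X,mL)\le\binom{\lfloor\mu m\rfloor+d}{d}\,h^0(F,mL|_F),
$$
and we let $m$ tend to infinity.
\end{proof}

In the next proposition nothing is assumed about the singularities of $(X,\D)$
over proper closed subsets of $Y$, nor about the coefficients of $\D$ there.

\begin{prop}\label{prop:key}
Fix $n$, $r$ and $\e>0$. Consider the $\Q$-factorial $n$-folds $X$ of Fano type
for which there exist
\begin{enumerate}
\item[(i)] a contraction $f:X\to Y$ with $0<\dim Y<n$, and a very ample divisor
$H$ on $Y$ satisfying \eqref{eq:r};
\item[(ii)] a divisor $\D\in|-K_X|_\Q$ such that $(X,\D)$ is $\e$-lc over the
generic point of $Y$.
\end{enumerate}
These varieties form a birationally bounded class.
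\end{prop}

\begin{proof}
Replace $X$ by the ample model of $-K_X$ over $Y$, which is an effective model.
It may no longer be $\Q$-factorial, but $-K_X$ is $\Q$-Cartier and $f$-ample.
The general fiber $F$ is now an $\e$-lc Fano variety. Take $\ell$ and $t$ as in
Theorem \ref{thm:birkar}(a) and (b). We may assume that $1/t$ is an integer
greater than one.

\smallskip
\emph{Step 1: a bound on volumes.} Let $a\ge0$ be rational and
$D\in|-K_X+af^*H|_\Q$. By the choice of $t$, the pair $(X,(1-t)\D+tD)$ is lc
over the generic point of $Y$. Its log canonical divisor is $\Q$-linearly
equivalent to $taf^*H$. Lemma \ref{lem:mult}(a) gives $t\mult_FD\le(ta+1)r$.
By Lemma \ref{lem:mult}(b),
\begin{equation}\label{eq:upper}
\vol(-K_X+af^*H)\le\binom nd\,r^d\Big(a+\frac1t\Big)^d\ell .
\end{equation}

\smallskip
\emph{Step 2: a nef divisor with bounded local positivity.} Over the generic
point of $Y$, the pair $(X,\D)$ is klt and $(X,(1+2t)\D)$ is lc. So
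$(X,\Theta)$ is klt there, where $\Theta=(1+t)\D$. Note that
$K_X+\Theta\sim_\Q-tK_X$ is $f$-ample.

Let $W$ be a log resolution of $(X,\Theta)$. Let $\G$ be the part of $\Theta_W$
consisting of the components which dominate $Y$ and have positive coefficient.
Then $(W,\G)$ is klt. Over a dense open subset $Y^0\subset Y$, the divisor
$K_W+\G$ is the sum of the pull-back of $K_X+\Theta$ and an effective
exceptional divisor. By \cite{BCHM}, $(W,\G)$ has a canonical model
$g:(V,\G_V)\to Y$. It is klt, and it coincides with $(X,\Theta)$ over $Y^0$.

Since $K_V+\G_V$ is $g$-ample, every $(K_V+\G_V)$-negative extremal ray is
spanned by a curve $C$ with $-(K_V+\G_V)\cdot C\le2n$ and $g^*H\cdot C\ge1$. By
the cone theorem, $K_V+\G_V+2n\,g^*H$ is nef. Put
$$
P=K_V+\G_V+(2n+1)g^*H .
$$
Let $C$ be a curve through a general point $x\in V$. If $g(C)$ is a curve, a
hyperplane section through $g(x)$ which does not contain $g(C)$ shows that
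$P\cdot C\ge g^*H\cdot C\ge\mult_xC$. If $C$ lies in the fiber $F$ through $x$,
then $P\cdot C=-tK_F\cdot C\ge(t/\ell)\mult_xC$, because $-\ell K_F$ is very
ample. Set $k=(2n+1)\ell/t$. Then $kP$ is nef, and its Seshadri constant is at
least $2n+1$ at every point of a dense open subset of $V$. In particular it is
big.

\smallskip
\emph{Step 3: a birational linear system.} Let $U$ be a common resolution of
$W$ and $V$, with induced morphism $\nu:U\to X$, and write $P$ also for its
pull-back to $U$. As $V$ is the canonical model, the pull-back of $K_W+\G$ is
at least the pull-back of $K_V+\G_V$. Hence
$$
\nu_*P\le K_X+\Theta+(2n+1)f^*H\sim_\Q-tK_X+(2n+1)f^*H .
$$
Consider the integral divisor
$$
L_X=K_X+k\big(-tK_X+(2n+1)f^*H\big)=-(kt-1)K_X+k(2n+1)f^*H .
$$
Choose an integral divisor $L$ on $U$ with $\nu_*L=L_X$ and with very large
coefficients along the $\nu$-exceptional divisors. Then
$L-K_U\sim_\Q kP+E$ with $E\ge0$.

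Let $x\ne x'$ be points outside $\Supp E$ at which $U\to V$ is an isomorphism
and the Seshadri bound holds. Let $\sigma:U'\to U$ be their blow-up, with
exceptional divisors $E_x$ and $E_{x'}$. The divisor
$$
\sigma^*kP-nE_x-nE_{x'}
=\tfrac12(\sigma^*kP-2nE_x)+\tfrac12(\sigma^*kP-2nE_{x'})
$$
is nef and big. Nadel's vanishing theorem \cite[Theorem 9.4.8]{La} gives
$$
H^1\big(U',\cO_{U'}(\sigma^*L-E_x-E_{x'})\otimes\cJ(\sigma^*E)\big)=0 .
$$
The multiplier ideal is trivial near $E_x\cup E_{x'}$, so $|L|$ separates $x$
and $x'$. Thus $|L|$ defines a birational map. The degree of its image is at
most $\vol(L)\le\vol(L_X)$, and by \eqref{eq:upper} this is bounded in terms of
$n$, $r$ and $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Assume that (ii) fails. If $(X,\D)$ is $\e$-lc, then $X$ is rationally
connected by hypothesis, and Theorem \ref{thm:birkar}(d) applies.

Otherwise apply Lemma \ref{lem:mmp} over a point with $c=1-\e$. Since (ii)
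fails, the base of the resulting Mori fiber space is a point. So we may assume
that $X$ is a klt Fano variety; in particular it is rationally connected. Let
$X'\to Y$ be given by Lemma \ref{lem:base}. By Lemma \ref{lem:term}, $X'$ is an
effective model.

If $\dim Y=n$, then $X$ is birational to $Y$, which is bounded by Theorem
\ref{thm:birkar}(a). Suppose that $\dim Y<n$. The pair $(X',\D_{X'})$ is
$\e$-lc over the generic point of $Y$, as otherwise Lemma \ref{lem:mmp} over
$Y$ would give (ii). Proposition \ref{prop:key} now shows that $X$ lies in a
birationally bounded class depending only on $n$ and $\e$.
\end{proof}

\subsection{The proof of the consequences for boundedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose a boundary, by an $\e$-lc variant of
\cite[Proposition 3.3]{BP}. Put $L=-(K_X+\D)$ and write $L\sim_\Q A+E$ with $A$
ample and $E\ge0$. By \eqref{eq:snc}, applied on a log resolution of
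$(X,\D+E)$, the pair $(X,\D+\frac1{m+1}E)$ is $\frac\e2$-lc outside
$N_\e(X,\D)$ for $m\gg0$. Fix such an $m$. Let $G$ be a general member of
$|k(mL+A)|$ for a large and sufficiently divisible $k$, and set
$$
D=\frac1{m+1}\Big(\frac1kG+E\Big)\sim_\Q L .
$$
By Bertini's theorem, $(X,\D+D)$ is $\frac\e2$-lc outside the closed set
$$
Z=\sbs(mL+A)\cup N_\e(X,\D)\subset\nn(L)\cup N_\e(X,\D).
$$

If this pair is $\frac\e2$-lc everywhere, then $X$ is of Fano type, hence
rationally connected. So in all cases Theorem \ref{thm:gen} applies to
$(X,\D+D)$ and $\frac\e2$. Outside a birationally bounded class we get a strict
Mori fiber space $X'\to Y$ and a member of $|-K_{X'}|_\Q$ with a component $S$
which dominates $Y$ and has coefficient $b(S;X,\D+D)>1-\frac\e2$. This
inequality gives (iii), and it forces the center of $S$ to lie in $Z$.
\end{proof}

For Theorems \ref{thm:one} and \ref{thm:gap} we need to produce fibrations of
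index greater than one, and to modify them.

\begin{lem}\label{lem:index}
Let $X$ be a variety with $-K_X$ big which is not birational to a strict Mori
fiber space of index greater than one.
\begin{enumerate}
\item[(a)] For every $0\le v<\vol(-K_X)$, the variety $X$ is birational to a
variety of Fano type of anticanonical volume greater than $v$.
\item[(b)] Suppose that $X$ is $\Q$-factorial, and let $f:X\to Y$ be a
contraction with $\dim Y>0$ and generic fiber $X_\eta$. Then $(X_\eta,D)$ is lc
for every $D\in|-K_{X_\eta}|_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Let $(X,\D)$ be a pair with
$K_X+\D\sim_\Q f^*G$ which is not klt over the generic point of $Y$, where $Y$
may be a point. Suppose that on a log resolution $W$ there is a big divisor
$M\ge0$ such that $\mult_PM\le b(P)<1$ for each component $P$ of $M$. Apply
Lemma \ref{lem:mmp} with $c<1$ larger than all those coefficients of $\D_W$
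which are less than one. The resulting divisor $S$ has $b(S)\ge1$. Therefore
$\D_{X'}\ge S+M'$, where the push-forward $M'$ of $M$ is big. It follows that
$X'\to Y'$ has index greater than one, and that $\vol(\D_{X'})\ge\vol(M)$. By
our hypothesis $Y'$ is a point.

(a) By Lemma \ref{lem:term} we may assume that $X$ is $\Q$-factorial. Fujita's
approximation theorem \cite[Theorem 11.4.4]{La} gives a resolution
$\mu:W\to X$ and a decomposition $\mu^*(-K_X)\sim_\Q M+E$, with $M$ semiample,
$M^n>v$ and $E\ge0$. We may assume that $E$ and the exceptional locus form an
snc divisor. Choose $M$ general in $|M|_\Q$, with small coefficients, and set
$\D=\mu_*(M+E)$. Then $\D_W=M+E-K_{W/X}$. If $(X,\D)$ is klt, then $X$ is of
Fano type. If not, the observation gives a klt Fano model $X'$ with
$\vol(-K_{X'})\ge M^n>v$.

(b) Suppose that $(X_\eta,D)$ is not lc. For a sufficiently ample divisor $G$
on $Y$, the divisor $D$ extends to some $\bar D\in|-K_X+f^*G|_\Q$. Write
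$-K_X\sim_\Q A+E$ with $A$ ample and $E\ge0$. For small rational $s>0$, the
pair $(X,(1-s)\bar D+sE)$ is not lc over the generic point of $Y$. Fix a log
resolution $W$ of it, and add to the boundary a general member of $|sA|_\Q$
with small coefficients. The observation applies, with $M$ the pull-back of
this member to $W$. This is a contradiction, since $Y'$ dominates $Y$.
\end{proof}

The following construction generalizes the elementary transformations of a
ruled surface centered on a section.

\begin{prop}\label{prop:elem}
Let $f:X\to Y$ be a strict Mori fiber space, and $S$ a prime divisor dominating
$Y$ with $-(K_X+S)$ $f$-ample. Then there are $\Q$-factorial klt birational
models $f':X'\to Y$, with the same generic fiber as $f$, such that
$\vol(-K_{X'}-S')$ is arbitrarily large. Here $S'$ is the strict transform of
$S$.
\end{prop}

\begin{proof}
The divisor $S$ is $f$-ample, and by the cone theorem
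$-K_X\sim_\Q qS+f^*G$ for some $G$ and some rational $q>1$. Fix a very ample
divisor $H_0$ on $Y$ and let $H\in|kH_0|$ be general. By Bertini's theorem, at
the generic point of each component $T_j$ of $S\cap f^{-1}(H)$ the variety $X$
is smooth, and $S$ and $f^*H$ are smooth and transverse. Let $E_j$ be the
divisor obtained by blowing up this generic point.

For small rational $s>0$, the pair $(X,sS+(1-\frac s2)f^*H)$ is klt, its log
canonical divisor is $f$-antiample, and $b(E_j)=s/2$. So there is
$g:X_1\to X$ extracting exactly the $E_j$, with $X_1$ $\Q$-factorial and of
Fano type over $Y$. Put $E=\sum E_j$. Then
$$
g^*S=S_1+E,\qquad g^*f^*H=P+E,\qquad K_{X_1}=g^*K_X+E,
$$
where $S_1$ and $P$ are the strict transforms of $S$ and $f^*H$.

Run a $P$-MMP over $Y$. It contracts no divisors other than components of $P$,
and it ends with a model $X'$ on which the push-forward $P'$ is nef over $Y$.
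We claim that $P'=0$. Since $H$ is general, each component of $P'$ dominates a
component $H_1$ of $H$. Some $E_j$ also dominates $H_1$. The fiber of $f'$ over
a general point of $H_1$ is connected, lies in $\Supp(P'+E')$, and meets both
$P'$ and $E'$. It therefore contains a curve $C$ which meets $E'$ and is not
contained in it. But then $P'\cdot C=-E'\cdot C<0$. This proves the claim.

Thus $E'=f'^*H$. With $\theta=(q-1)/2$ we obtain
\begin{align*}
-K_{X'}-S'&\sim_\Q q(S'+E')+f'^*G-E'-S'\\
&=\theta S'+\theta(S'+E')+f'^*(G+\theta H).
\end{align*}
The sum of the last two terms is the push-forward of
$g^*(\theta S+f^*(G+\theta H))$. Hence
$$
\vol(-K_{X'}-S')\ge\vol\big(\theta S+f^*(G+\theta kH_0)\big).
$$
The right-hand side tends to infinity with $k$, because $S$ is $f$-ample and
$\dim Y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
It suffices to find a model $X_1$ with a contraction onto a variety $Y$ of
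positive dimension, and a divisor $\D\in|-K_{X_1}|_\Q$ such that $(X_1,\D)$ is
not klt over the generic point of $Y$. Indeed, Lemma \ref{lem:mmp} with $c$
close to one then gives the required Mori fiber space.

If $X$ is birational to a strict Mori fiber space of index greater than one,
Proposition \ref{prop:elem} provides such a model. Otherwise, by Lemmas
\ref{lem:index}(a) and \ref{lem:base}, we may assume that $X$ is
$\Q$-factorial and of Fano type, with a contraction onto a $\delta$-lc Fano
variety $Y$ of positive dimension. If $\dim Y=n$ we are in a birationally
bounded class, so suppose that $\dim Y<n$.

Let $N$ be as in Theorem \ref{thm:birkar}(e), let $\e=1/(N+1)$, and choose
$\D_0\in|-K_X|_\Q$ with $(X,\D_0)$ klt. By Proposition \ref{prop:key}, outside
a birationally bounded class there is a divisor $P$ over $X$ which dominates
$Y$ and has $b(P;X,\D_0)>1-\e$. After extracting it we may assume that
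$P\subset X$, and $X$ is still of Fano type.

Put $B=(1-\e)P\le\D_0$ and run a $-(K_X+B)$-MMP. This divisor is $\Q$-linearly
equivalent to $\D_0-B\ge0$, so the MMP ends with a model $X''$ on which it is
nef. The pair $(X'',B'')$ is klt because $B''\le(\D_0)_{X''}$. Let $B^+\ge B''$
be given by Theorem \ref{thm:birkar}(e), and let $\D=(B^+)_X$ be its crepant
transform. Since the MMP was $-(K_X+B)$-negative, we have $\D\ge B$. The
coefficient of $P$ in $\D$ lies in $\frac1N\Z$ and exceeds $1-\frac1N$, so it
is at least one.
\end{proof}

\subsection{The proof of the results on volumes}

We need the following standard consequence of Theorem \ref{thm:birkar}(a).

\begin{lem}\label{lem:point}
There is a nondecreasing function $e(k)$ with the following property. If the
general fiber of a contraction $X\to Y$ is rationally connected of dimension
$k$, then every dense open subset of $X_\eta$ contains a closed point of degree
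at most $e(k)$ over $\C(Y)$.
\end{lem}

\begin{proof}
The statement is birational, and it is clear for $k=0$. For $k>0$, run an MMP
over $Y$ on a resolution of $X$. We may then assume that $X$ is terminal and
that $X\to Z$ is a Mori fiber space over $Y$. By induction there is a closed
point $z\in Z_\eta$ of degree at most $e(k-1)$ such that $X_z$ is geometrically
a terminal Fano variety and meets the given open set. By Theorem
\ref{thm:birkar}(a), a fixed multiple of $-K_{X_z}$ embeds $X_z$ with bounded
degree in a projective space over the residue field of $z$. This field is
infinite. So a general linear section of complementary dimension is a finite
scheme of bounded length contained in the given open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Proposition \ref{prop:elem} and Lemma \ref{lem:term} show that (ii) implies
(iii), and clearly (iii) implies (i). Assume that (ii) fails. We have to bound
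the anticanonical volume of every model of $X$ in terms of $n$.

By Lemma \ref{lem:index}(a) it is enough to do so for models of Fano type. By
Lemmas \ref{lem:term} and \ref{lem:base} we may further assume that $X$ is
$\Q$-factorial and has a contraction $f:X\to Y$ onto a $\delta$-lc Fano variety
of dimension $d>0$. If $d=n$, then $\vol(-K_X)\le\vol(-K_Y)$, which is bounded
by Theorem \ref{thm:birkar}(a).

Suppose that $k=n-d>0$. By Lemma \ref{lem:index}(b), every member of
$|-K_{X_\eta}|_\Q$ is lc. The general fiber of $f$ is of Fano type, so Lemma
\ref{lem:point} gives a smooth closed point $x\in X_\eta$ of degree at most
$e(k)$. If $\vol(-K_{X_\eta})>e(k)k^k$, counting the conditions imposed at $x$
produces a member of multiplicity greater than $k$ at $x$, and this member is
not lc. So for a very general fiber $F$,
$$
\vol(-K_F)=\vol(-K_{X_\eta})\le e(k)k^k .
$$
On the other hand, Lemma \ref{lem:mult}(a) and \eqref{eq:r} give
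$\mult_FD\le r$ for every $D\in|-K_X|_\Q$. By Lemma \ref{lem:mult}(b),
$$
\vol(-K_X)\le\binom nd\,r^d\,e(k)\,k^k ,
$$
and the right-hand side is bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
A variety of Fano type is birational to its anticanonical model, which is a klt
Fano variety. So the first assertion follows from Lemma \ref{lem:index}(a) and
Proposition \ref{prop:elem}. The second follows from the first and Theorem
\ref{thm:gap}, because klt Fano varieties are rationally connected.
\end{proof}

The last proof uses a link as in the Sarkisov program \cite{Co}. The comparison
of volumes in Step 1 is close in spirit to the use of the movable threshold by
Stibitz and Zhuang \cite{SZ}. The differentiation in Step 2 is the one of
\cite{Na,EKL}.

\begin{proof}[Proof of Theorem \ref{thm:solid}]
Suppose that $X$ is not birational to a strict Mori fiber space. Let $X_0$ be
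any model with big anticanonical divisor. An MMP on $X_0^t$ ends with a
$\Q$-factorial terminal Fano variety of Picard number one, whose volume is at
least $\vol(-K_{X_0})$. By Theorem \ref{thm:birkar}(a), terminal Fano $n$-folds
have only finitely many volumes. So we may assume that $X$ is such a Fano
variety and that
$$
V:=(-K_X)^n=\Vol(X)>n^{2n}.
$$
For an exceptional divisor $E$ over $X$, let $a(E)=-b(E;X,0)>0$ be its
discrepancy.

\smallskip
\emph{Step 1.} Let $\cH\subset|H|$ be a linear system without fixed components,
where $H$ is an integral Weil divisor with $-K_X\sim_\Q\lambda H$. We claim
that
\begin{equation}\label{eq:NF}
\lambda\ord_E\cH\le n\,a(E)\qquad\text{for every exceptional divisor }E.
\end{equation}

Suppose not. The minimum $c$ of the ratios $a(E)/(\lambda\ord_E\cH)$ is then
less than $1/n$. It is attained by some $E$ on a resolution of $\cH$. Put
$a=a(E)$ and $\eta=\lambda\ord_E\cH$, so that $na<\eta$. Let $B$ be $c\lambda$
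times the average of many general members of $\cH$. Then $(X,B)$ is klt,
$-(K_X+B)$ is ample and $b(E;X,B)=0$. Let $g:X_1\to X$ extract $E$. The variety
$X_1$ is $\Q$-factorial, of Fano type and of Picard number two. With
$L=g^*(-K_X)$ we have $-K_{X_1}=L-aE$, and $L-\eta E$ is movable.

Run a $(-E)$-MMP on $X_1$. It does not contract $E$, and it ends with a Mori
fiber space, whose base must be a point. So we reach a Fano variety $X_2$ of
Picard number one after contracting exactly one prime divisor $D\ne E$. The
push-forward of $L$ to $X_2$ is $\Q$-linearly equivalent to $TE_2$ for some
rational $T$, where $E_2$ is the transform of $E$. Then $L-TE\sim_\Q\beta D$,
and pushing forward to $X$ shows that $\beta>0$. The nonzero movable class
$L-\eta E$ has nonzero effective push-forward to $X_2$, so $T>\eta$. In
particular $L-\eta E$ is big, and
\begin{equation}\label{eq:X2}
\vol(-K_{X_2})=(T-a)^nE_2^n,\qquad \vol(L-\eta E)\le(T-\eta)^nE_2^n .
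\end{equation}

There is a small modification $X_1^+$ of $X_1$ on which $L-\eta E$ becomes nef.
Let $P$ be the pull-back of this nef divisor to a common resolution of $X_1$
and $X_1^+$. Write $L$ and $E$ also for their pull-backs from $X_1$, and set
$s_i=P^i\cdot L^{n-i}>0$. The divisor $L-\eta E-P$ is exceptional over both
$X_1$ and $X_1^+$. In particular $L-P$ is exceptional over $X$, so
$s_1=s_0=V$. Using $P^{n-1}\cdot(L-TE)\ge0$ we also get
$$
s_n=P^{n-1}\cdot(L-\eta E)\ge\Big(1-\frac\eta T\Big)s_{n-1}.
$$
By the Khovanskii--Teissier inequalities \cite[\S1.6]{La}, the ratios
$s_{i+1}/s_i$ are nonincreasing in $i$. So each of them is at least
$1-\eta/T$, and
$$
\vol(L-\eta E)=s_n\ge\Big(1-\frac\eta T\Big)^{n-1}V .
$$
Together with \eqref{eq:X2} this gives
$$
\vol(-K_{X_2})\ge\frac{(1-a/T)^n}{1-\eta/T}\,V\ge\frac{1-na/T}{1-\eta/T}\,V>V .
$$
This contradicts $V=\Vol(X)$ and proves \eqref{eq:NF}.

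\smallskip
\emph{Step 2.} As $V>n^{2n}$, for every smooth point $x\in X$ some member of
$|-K_X|_\Q$ has multiplicity greater than $n^2$ at $x$. Since $\rho(X)=1$, we
can take it to be a multiple of a prime divisor. The class group of $X$ is
countable. So there are an integral Weil divisor $H$ with
$-K_X\sim_\Q\lambda H$ and an integer $m\ge1$ with
$$
\lambda m>n^2,
$$
such that for general $x$ some prime divisor $D_x\in|H|$ has
$\mult_xD_x\ge m$.

On a small analytic open subset of $X$, choose sections $s_x$ defining such
divisors and depending holomorphically on $x$. The divisors $D_x$ are not all
equal, because $x\in D_x$. So for general $x$, some first derivative $s_x'$ of
$s_x$ with respect to the parameter is not proportional to $s_x$. This
derivative vanishes to order at least $m-1$ at $x$. Since $D_x$ is prime, the
pencil $\cH$ spanned by $s_x$ and $s_x'$ has no fixed component.

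Applying \eqref{eq:NF} to the blow-up of $x$ gives $\lambda(m-1)\le n(n-1)$.
The members of $\cH$ are ample, so its base locus has a component of
codimension two. The terminal variety $X$ is smooth at the generic point of
this component, and \eqref{eq:NF} applied to its blow-up gives $\lambda\le n$.
Adding the two inequalities we get $\lambda m\le n^2$, a contradiction.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[B1]{B1} C.~Birkar, \emph{Anti-pluricanonical systems on Fano
varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[B2]{B2} C.~Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[B3]{B3} C.~Birkar, \emph{Singularities on Fano fibrations and beyond},
arXiv:2305.18770.

\bibitem[B4]{B4} C.~Birkar, \emph{Boundedness of Fano type fibrations}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
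\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. \textbf{23} (2010).

\bibitem[BDS]{BDCS} C.~Birkar, G.~Di Cerbo, R.~Svaldi, \emph{Boundedness of
elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom.
\textbf{128} (2024).

\bibitem[BP]{BP} A.~Broustet, G.~Pacienza, \emph{Rational connectedness modulo
the non-nef locus}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[Ca1]{Ca1} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es
de Fano}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{25} (1992).

\bibitem[Ca2]{Ca2} F.~Campana, \emph{Orbifolds, special varieties and
classification theory}, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[CT]{CT} J.-C.~Chen, H.-H.~Tseng, \emph{Rational curves on Campana
orbifolds}, arXiv:2611.15191.

\bibitem[Co]{Co} A.~Corti, \emph{Factoring birational maps of threefolds after
Sarkisov}, J. Algebraic Geom. \textbf{4} (1995).

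\bibitem[EKL]{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, \emph{Local positivity
of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[Fu]{Fu} O.~Fujino, \emph{Rational chain connectedness in the complex
analytic setting}, arXiv:2602.19415.

\bibitem[HM]{HM} C.~Hacon, J.~McKernan, \emph{On Shokurov's rational
connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[Ji]{Ji} C.~Jiang, \emph{On birational boundedness of Fano
fibrations}, Amer. J. Math. \textbf{140} (2018).

\bibitem[Ka]{Ka} A.~Kasprzyk, \emph{Classifying terminal weighted projective
space}, arXiv:1304.3029.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Conic bundles that are not birational to
numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1}
(2017).

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rational
connectedness and boundedness of Fano manifolds}, J. Differential Geom.
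\textbf{36} (1992).

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[KX]{KX} J.~Koll\'ar, C.~Xu, \emph{The dual complex of Calabi--Yau
pairs}, Invent. Math. \textbf{205} (2016).

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[Li]{Lin} J.~Lin, \emph{Birational unboundedness of $\Q$-Fano
threefolds}, Int. Math. Res. Not. (2003).

\bibitem[Na]{Na} A.~Nadel, \emph{The boundedness of degree of Fano varieties
with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[Ok]{Ok} T.~Okada, \emph{On the birational unboundedness of higher
dimensional $\Q$-Fano varieties}, Math. Ann. \textbf{345} (2009).

\bibitem[PS]{PS} Yu.~Prokhorov, V.~Shokurov, \emph{Towards the second main
theorem on complements}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[SZ]{SZ} C.~Stibitz, Z.~Zhuang, \emph{K-stability of birationally
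superrigid Fano varieties}, Compos. Math. \textbf{155} (2019).

\bibitem[Xu]{Xu} Z.~Xu, \emph{Free rational curves on singular Fano
varieties}, arXiv:2611.30137.

\bibitem[Zh]{Zh} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano
varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
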